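# Two roughness classes for an interface constrained by a membrane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a growing single-step interface bound to an impenetrable fluctuating membrane. Whitehouse, Blythe, Evans and Mukamel argued, from simulations and a solution on a detailed-balance line, that the universality class depends on whether the membrane is behind or ahead of the interface. We prove this at fixed asymmetry, throughout both rough phases. With the membrane behind, the roughness exponent satisfies $\frac14\le\alpha\le\frac13$. With the membrane ahead, $\alpha\ge\frac12$. We also locate exactly the transition at which the number of contacts becomes extensive.

---

*Introduction.*—A one-dimensional interface growing by local rules is generically described by the Kardar–Parisi–Zhang (KPZ) equation [1],
$$\partial_t h=D\,\partial_x^2h+\lambda(\partial_xh)^2+\text{noise}.$$
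On a ring of size $L$ its width saturates at $W\sim L^\alpha$, with $\alpha=\frac12$. The nonlinearity distinguishes the two sides of the interface, so a wall acts differently on each. For walls with a prescribed velocity this is the subject of nonequilibrium wetting [2–4].

Whitehouse, Blythe, Evans and Mukamel [5] let the wall perform a random walk, so that its velocity is set by its collisions with the interface. They reported $\alpha=\frac12$ when this membrane is ahead (arrangement A) and $\alpha=\frac13$ when it is behind (arrangement B). Their exact calculation applies where detailed balance holds, which requires an asymmetry of order $1/L$. At fixed asymmetry their evidence is numerical. A later solvable ratchet [6] is a different model, and we know of no derivation of either behaviour at fixed asymmetry.

In this work we prove that the two arrangements have different exponents. The main step is an exact inequality: an equilibrium measure in a strip of width $H$, moved at the free velocity plus a term of order $H^{-2}$, stays below an interface that is pushed at its lowest points. We then show that the membrane supplies these pushes when $H\gg L^{1/3}$.

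*Model definition.*—The interface is a path $h_i$, $i\in\mathbb Z_L$, with $L$ even, $|h_{i+1}-h_i|=1$ and $h_i\equiv i \pmod 2$. We use the parameters $p,u$ of [5], with $0<p<1$ and $p\ne\frac12$, but measure heights in the direction of growth. Put
$$a=\max(p,1-p),\qquad b=1-a,\qquad v=(a-b)/2 .$$
Valleys rise by two units at rate $a$, and peaks fall by two units at rate $b$. The free interface has generator $\mathcal L$, semigroup $P_t$ and velocity $v_L=vL/(L-1)$.

The membrane, at height $m$, steps away from the interface at rate $u$ and towards it at rate $1-u$. In arrangement A ($p>\frac12$) we require $m\ge\max h$. In arrangement B ($p<\frac12$) we require $m\le\min h$. Moves that violate the constraint are rejected.

We assume $p>2u-\frac12$. For large $L$, a distant membrane and interface then approach each other. The separations $y_i=|h_i-m|$ therefore have a unique stationary law $\pi$, with an exponential tail. Angle brackets denote stationary averages and bars denote spatial averages. We write:

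- $V$ for the common stationary velocity;
- $W=\langle w\rangle$ for the width, where $w^2=\overline{(h-\bar h)^2}$;
- $n_k=\langle\#\{i:y_i\le k\}\rangle$, so that $n_0$ is the contact number;
- $N$ for the number of *blocked* sites, those with $y_{i-1}=y_{i+1}=0$.

We attach a Poisson clock to each move. Copies driven by the same clocks preserve the componentwise order of $(h,m)$.

Set $\Lambda=\ln L$. A quantity is *negligible* if it is $O(L^{-n})$, where $n$ can be prescribed arbitrarily. An event holds *with overwhelming probability* (w.o.p.) if its complement is negligible. Constants $c,C>0$ may depend on $n$ and on the fixed parameters, but not on $L$.

*Phase diagram.*—Our result is the following.

**Theorem.** *Fix $p,u$ as above and $\epsilon>0$. For all large $L$, in the stationary state:*

1. *(RB phase.) If $p<\frac12$, then $L^{1/4-\epsilon}\le W\le L^{1/3+\epsilon}$. Moreover $\max_iy_i\le L^{1/3+\epsilon}$ w.o.p.*
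2. *(RA phase.) If $\frac12<p<u+\frac12$, then $n_0\le C$ and $W\ge L^{1/2-\epsilon}$.*
3. *If $p>u+\frac12$, then $n_0\ge cL$.*

Thus RA and RB are distinct, and they meet exactly at $p=\frac12$. The simulations in [5] suggested that RA ends slightly below $p=u+\frac12$. Parts 2 and 3 show that it ends on that line.

We first collect some exact relations, and then treat RB and RA in turn. Three local estimates, Lemmas 4–6, are proved in the Supplementary Material.

*Exact relations.*—Let $k(y,y')$ be the transition rates of the separations. Stationarity gives $\sum\pi(y)k(y,y')\ln[\pi(y')/\pi(y)]=0$. Every path has as many peaks as valleys, so the rates into $y$ minus the rates out of $y$ sum to $(2p-1)N+(1-2u)\mathbf 1_{\min y=0}$. Using $\ln x\le2(\sqrt x-1)$, we obtain the usual entropy-production bound
$$\sum_{y,y'}k(y,y')\Big(\sqrt{\pi(y)}-\sqrt{\pi(y')}\Big)^2\le(2p-1)\langle N\rangle+1. \tag{1}$$
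In particular, $\langle N\rangle\le1/(1-2p)$ in arrangement B.

A *corner* $e=(h,i)$ is a path with a marked valley at $i$. Let $h^i$ be the path with this valley raised, and put $\nabla_ef=f(h^i)-f(h)$. Define the *corner chain*, with generator $Q$, by three rules:

- At distance at least two from the mark, peaks fall at rate $a$ and valleys rise at rate $b$.
- A peak adjacent to the mark falls at rate $a$ and takes over the mark.
- If a neighbour $x$ of the mark is not a peak, then $(h,i)\to(h^i,x)$ at rate $b$.

Comparing the moves available at $h$ and at $h^i$, site by site, gives
$$\nabla_e\mathcal Lf=\sum_{e'}Q(e',e)\nabla_{e'}f,\qquad \nabla_eP_sf=\sum_{e'}e^{sQ}(e',e)\nabla_{e'}f. \tag{2}$$
To check the diagonal term, suppose $h$ has $n$ peaks, $n'$ of them adjacent to $i$. The coefficient of $\nabla_ef$ is then $-an-b(n+1-n')$ on both sides.

We also use two facts about paths between a floor and a ceiling. First, they form a distributive lattice, so weights that are products over sites satisfy the FKG inequality [7]. Second, symmetric flips on $n$ sites with fixed ends have spectral gap at least $cn^{-4}$. Indeed, as in [8], the area between two ordered copies is a supermartingale bounded by $Cn^2$, which changes at rate at least one until it vanishes.

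*Wedge barriers.*—Fix an integer $\rho<L/2$. Let $g^i(t)$ be the free interface on $\mathbb Z$ started from $g^i_x=|x-i|$. It uses the clocks of the ring for $|x-i|<\rho$ and its own independent clocks elsewhere.

We quote two results. For $t\ge1$, $|d|\le3vt/2$ and $s\ge0$, Ref. [9, Prop. B.1] gives
$$\Pr\Big(\big|g^i_{i+d}(t)-vt-\tfrac{d^2}{4vt}\big|>st^{1/3}\Big)\le Ct\,e^{-cs}. \tag{3}$$
Also, $[vt-g^i_i(t)]/t^{1/3}$ converges in law to a positive multiple of a GUE Tracy–Widom variable [10].

For $t\le\Lambda^3$, monotonicity and finite speed of propagation show that w.o.p. a free interface on the ring rises at any site by no more than the tip of a wedge. We call the resulting consequence of (3) the *short-time bound*.

For longer times, let $L^{1/2}\le T\le L^{3/2}$ and $\eta=T^{1/3}\Lambda^2$. Then w.o.p., for all $i$, all $t\le T$ and all $d=|x-i|\le\rho$,
$$c\min(d,d^2/t)-\eta\le g^i_x(t)-vt\le C\min(d,d^2/t)+\eta. \tag{4}$$
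For $d\le3vt/2$ this follows from (3) at integer times and Poisson bounds in between. For larger $d$, use $d\le g^i_x\le g^i_i+d$.

**Lemma 1.** *Assume (4) and $\rho\ge T^{2/3}\Lambda^2$. Suppose $h(0)\le M$ on a set $Z$ that meets every interval of length $T^{2/3}$. In arrangement B suppose also that $m(t)\le M+vt-\eta-2$ for $t\le T$. Then $h_i(T)\le M+2+g^i_i(T)$ for $i\in Z$.*

*Proof.* Choose $M_i\in[M,M+2)$ with the parity of $i$. We claim that $h\le M_i+g^i$ on $[i-\rho,i+\rho]$ for all $i\in Z$ and $t\le T$. This holds initially.

Rings at interior sites preserve it. In A a rejection only keeps $h$ lower, and in B the barriers stay above $m+1$. An endpoint $i\pm\rho$ lies within $T^{2/3}$ of another site of $Z$, whose barrier is lower there by (4). Induction over the rings proves the claim. ∎

**Lemma 2.** *Let $\rho\le L^{1-c}$, and let $Z$ be a set of at least $L/2$ sites determined by the stationary initial state. Suppose that w.o.p. $h_i(T)\le\bar h(0)+g^i_i(T)+\delta_i$ for $i\in Z$, with random $\delta_i\ge0$. Then*
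$$\tfrac12T^{1/3}\le(v-V)T+C\big(W+\langle\bar\delta\rangle\big).$$

*Proof.* Call $i$ slow if $g^i_i(T)\le vT-T^{1/3}$. By [10], this has probability bounded away from zero. These events are independent of the initial state, and of each other at distances beyond $2\rho$. By Chebyshev's inequality, $Z$ contains $cL$ slow sites except with probability $O(\rho/L)$. Averaging over those sites gives
$$\bar h(T)-\bar h(0)\le vT-T^{1/3}+C[w(T)+\bar\delta].$$
Otherwise we average over $Z$, which replaces $-T^{1/3}$ by $\eta$. Take expectations and note that $\eta\rho/L\ll T^{1/3}$. ∎

*Exact inequality for a moving strip.*—We now consider arrangement B. Take $\epsilon<\frac1{10}$ and set
$$H=\lfloor L^{1/3+\epsilon}\rfloor,\qquad\kappa=L/H^3,\qquad\sigma=\Big(2\cos\frac{\pi}{3H+2}\Big)^{-2}.$$
Let $\xi$ decrease from 1 to 0, and $\zeta$ increase from 0 to 1, according to
$$\dot\xi=-2v(1-\xi+\sigma\xi^2),\qquad\dot\zeta=2v(1-\zeta+\sigma\zeta^2). \tag{5}$$
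Both take the same time, which we call $1/v_H$. At $\sigma=\frac14$ this time would be $(2v)^{-1}\int_0^1(1-\xi/2)^{-2}d\xi=1/v$. Since $\sigma-\frac14\ge cH^{-2}$, we have
$$v_H\ge v+cH^{-2}.$$

For $k\in\mathbb Z$ and $k\le v_Ht\le k+1$, let $\mathcal S_j$ be the set of paths between the floor $k-j$ and the ceiling $k+H+j$. For $0\le j\le H$, let $\gamma^j_t$ be the probability measure on $\mathcal S_j$ with weight $\xi$ per visit to the floor and $\zeta$ per visit to the ceiling. We restart (5) in each period, so $\gamma^j_t$ is continuous in $t$.

The transfer matrix shows that a strip of $n\asymp H$ levels contains $(1+o(1))[2\cos\frac\pi{n+1}]^L$ paths. Changing $n$ by $O(1/\kappa)$ therefore changes this number by a bounded factor.

**Lemma 3.** *Let $\gamma=\gamma^j_t$ and $\Delta_e=\gamma(h^i)-\gamma(h)$. For every increasing $f$,*
$$\frac{d}{dt}\gamma(f)\le\gamma(\mathcal Lf)+a\sum_e(\Delta_e)_+\nabla_ef. \tag{6}$$

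*Proof.* Peaks and valleys are equally numerous, so $\sum_e[\gamma(h^i)f(h^i)-\gamma(h)f(h)]=0$. Hence
$$\gamma(\mathcal Lf)=\sum_e[a\gamma(h)-b\gamma(h^i)]\nabla_ef=-\sum_e\Delta_e\,[2vf(h^i)+b\nabla_ef].$$
The last bracket also equals $2vf(h)+a\nabla_ef$. The right side of (6) is therefore at least $-2v\sum_e\Delta_ef(\tilde h_e)$, for any choice of $\tilde h_e\in\{h,h^i\}$.

Only four kinds of corner have $\Delta_e\ne0$:

| Corner | $\Delta_e$ | $\tilde h_e$ |
|---|---|---|
| valley on the floor | $\frac{1-\xi}{\xi}\gamma(h)$ | $h$ |
| valley just below the floor | $\gamma(h^i)$ | $h^i$ |
| raised peak on the ceiling | $-\frac{1-\zeta}{\zeta}\gamma(h^i)$ | $h^i$ |
| raised peak just above the ceiling | $-\gamma(h)$ | $h$ |

Let $N_1$ count sites on the floor and $N_2$ count pairs $(i,i+2)$ on the floor. Define $N_1',N_2'$ likewise for the ceiling. Since $\sum_e\Delta_e=0$, our lower bound is
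$$-2v\,\mathrm{Cov}\Big(f,\ \tfrac{1-\xi}\xi N_1+N_2-\tfrac{1-\zeta}\zeta N_1'-N_2'\Big).$$
Also $\frac d{dt}\gamma(f)=\mathrm{Cov}(f,N_1\dot\xi/\xi+N_1'\dot\zeta/\zeta)$. By (5), it suffices to show
$$\mathrm{Cov}(f,N_2-\sigma\xi N_1)\le0\le\mathrm{Cov}(f,N_2'-\sigma\zeta N_1').$$

Put the floor at level 0 and let $\chi=\gamma(h_{i+2}=0\mid h_i=0)$. The symmetrized transfer matrix $\mathsf T$ satisfies $\|\mathsf T\|^2\le1/\sigma$. Since $L$ is even,
$$\chi=\xi\,(\mathsf T^{L-2})_{00}/(\mathsf T^L)_{00}\ge\sigma\xi.$$
FKG conditional on $h_i=0$, summed over $i$, gives $\mathrm{Cov}(f,N_2-\chi N_1)\le0$. FKG also gives $\mathrm{Cov}(f,N_1)\le0$. This proves the first inequality, and the second is its mirror image. ∎

Let $\nu_t$ be the mixture of the $\gamma_t^j$ with probabilities proportional to $e^{-\kappa j}$. Only the first two rows of the table have $\Delta_e>0$, and there $\Delta_e\le C/|\mathcal S_j|$. Thus
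$$\frac d{dt}\nu_t(f)-\nu_t(\mathcal Lf)\le\mathcal D_t(f):=C\kappa\sum_{j=0}^{H+1}\frac{e^{-\kappa j}}{|\mathcal S_j|}\sum_{h\in\mathcal S_j}\ \sum_{i\text{ on the floor}}\nabla_{(h,i)}f. \tag{7}$$
In words, pushing the lowest points at the small rate $\kappa$ is enough to sustain the velocity $v_H$.

*Dynamical arrest.*—The membrane cannot push. It can only reject a move that would create a new, unique minimum, and only while it is in contact. We show that this suffices.

**Proposition.** *From any initial state, and for any $T\le L^2$, w.o.p. $m(T)-m(0)\ge v_HT-4H$.*

The first ingredient converts pushes at arbitrary minima into pushes at unique minima. Put $s_0=\Lambda^{-3}$.

**Lemma 4.** *Let $\mathcal S$ be one of the strips above, with heights measured from its floor. Let $\mathcal U(\mathcal S)$ be the set of corners $(h,i)$ such that:*

- *$i$ is the unique minimum of $h$, and $h_i\in\{0,-1\}$;*
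- *$h$ exceeds the ceiling by at most $\Lambda$;*
- *for $\Lambda\le k\le\Lambda^3$, at most $Ck^2\Lambda$ sites lie below height $k$.*

*For every increasing $f$ with values in $[0,1]$, up to a negligible multiple of $|\mathcal S|$,*
$$\sum_{h\in\mathcal S}\sum_{i:h_i=0}\nabla_{(h,i)}f\le L^{o(1)}\sum_{e\in\mathcal U(\mathcal S)}\nabla_eP_{s_0}f.$$

Next we introduce a *weak* membrane. A flip that would cross it is rejected only with probability $\theta=\Lambda^{-10}$. Otherwise the flip occurs and pushes the membrane down one step. This process is monotone and lies below the true one. Setting $\theta=0$ gives the *passive* membrane, with semigroup $\hat P_t$, under which the interface is free.

Put $\tau=\Lambda^2$. Let $\bar\nu_t$ be $\nu_t$ with the membrane placed at $\min h$, and define
$$\hat\nu_t=\frac1\tau\int_{t-2\tau}^{t-\tau}\bar\nu_s\hat P_{t-s}\,ds.$$
The second ingredient says that the membrane is in contact often enough.

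**Lemma 5.** *Let $\mathcal S_j$ be a strip at time $t$ with $j\le\Lambda^2/\kappa$. For $(h,i)\in\mathcal U(\mathcal S_j)$,*
$$\hat\nu_{t-s_0}(h^i,\min h^i)\ge L^{-o(1)}e^{-\kappa j}/|\mathcal S_j|.$$

*Proof of the Proposition.* Let $G_t(h,m)$ be the probability that the weak process, started from $(h,m)$ at time $t$, has $m(T)\ge v_HT-H$. This is an increasing function. We allow negative $t$.

Put $X(t)=1-\hat\nu_t(G_t)\ge0$. W.o.p. the mixture index is at most $\Lambda^2/\kappa\ll H$, and no height changes by more than $C\tau$ in time $3\tau$. Hence $X(T)$ is negligible.

Differentiation gives $\dot X=S-J$, where
$$S(t)=b\theta\sum_{(h,i)}\hat\nu_t(h^i,\min h^i)\,\big[G_t(h^i,\min h^i)-G_t(h,\min h)\big],$$
$$J(t)=\tau^{-1}\big(\bar\nu_{t-\tau}\hat P_\tau-\bar\nu_{t-2\tau}\hat P_{2\tau}\big)(G_t).$$
The sum runs over corners whose mark is the unique minimum, and $0\le S\le L$. We bound $J$ by earlier values of $S$, omitting negligible terms.

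(a) *The passive membrane forgets its initial position.* Its free drift $1-2u$ exceeds $v$. By the short-time bound at the site of the minimum, w.o.p. no contact-free period lasts as long as $\tau$. Two ordered membranes merge when the lower one makes contact. Therefore, with the increasing function $F(h)=\hat P_\tau G_t(h,\min h)$,
$$\hat P_{\tau+s}G_t(h,\min h)=P_sF(h),\qquad0\le s\le2\tau.$$
Integrating (7) now gives
$$J(t)\le\frac1\tau\int_{t-2\tau}^{t-\tau}\mathcal D_s(P_{t-\tau-s}F)\,ds. \tag{8}$$

(b) *Passive differences are bounded by weak ones.* Let $(h,i)\in\mathcal U(\mathcal S_j)$, and run passive copies from $(h,\min h)$ and $(h^i,\min h^i)$ for time $3\tau$. W.o.p. only the $C\Lambda^7$ sites below height $\Lambda^3$ can push a membrane, and they do so at most $C\Lambda^9$ times.

Given such clocks, the weak copies coincide with the passive ones with probability at least $\frac12$. They remain ordered in any case. Hence, for $t-3\tau\le s\le t-\tau$,
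$$\nabla_{(h,i)}P_{t-\tau-s}F\le2\big[G_s(h^i,\min h^i)-G_s(h,\min h)\big].$$

(c) *The rejections compensate for $J$.* In (7), the terms with $j>\Lambda^2/\kappa$ are negligible. A corner belongs to at most two sets $\mathcal U(\mathcal S_j)$. Lemmas 4 and 5 and step (b) therefore bound the integrand of (8) by
$$\kappa L^{o(1)}\theta^{-1}S(s-s_0)\le\tfrac12S(s-s_0).$$
With $I(t)=\int_t^TS$, we obtain
$$X(t)+I(t)\le\tfrac12I(t-3\tau)+\text{negligible}.$$
Iterating $\lceil\Lambda^2\rceil$ times shows that $X(0)$ is negligible.

Under $\hat\nu_0$, w.o.p. $\max h\le2H$, so the state lies below any state with $m\ge2H$. Monotonicity and invariance under even vertical shifts finish the proof. ∎

*Roughness exponent in the RB phase.*—For the upper bound, let $R=\max h-m$ and $T=H^3\Lambda^4$, so that $\eta=H\Lambda^{10/3}$. Apply the Proposition from each integer time. W.o.p.,
$$m(T)-m(0)\ge vT+cH\Lambda^4,\qquad m(T)-m(t)\ge v(T-t)-5H\quad(t\le T).$$
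Now use Lemma 1 with $Z=\mathbb Z_L$, $\rho=L/2-1$ and
$$M=\max\Big\{\max h(0),\ \sup_{t\le T}[m(t)-vt]+\eta+2\Big\}.$$
It gives $\max h(T)\le M+vT+\eta+2$. With $R_0=\lceil H\Lambda^4\rceil$, we conclude that from any initial state, w.o.p.
$$R(T)\le\max\{R(0)-H,\ R_0\}. \tag{9}$$

In the stationary state, $\min\{(R-R_0)_+,n\}$ has zero mean increment. On the event (9) it cannot increase, and it decreases by at least one if $R_0<R(0)\le R_0+n$. Off that event its increase is at most twice the number of rings, which contributes negligibly. Letting $n\to\infty$ shows that $\pi(R>R_0)$ is negligible. Since $w\le\min(R,L)$ and $\epsilon$ is arbitrary, the upper bounds in part 1 follow.

For the lower bound, take $T=L^{3/4-\epsilon}$ and $\rho=\lfloor L^{4/5}\rfloor$. Let $r_i(t)$ count rejected flips within distance $T^{2/3}\Lambda^2$ of $i$. W.o.p.,
$$h(t)\le h_i(0)+g^i(t)+2r_i(t)\quad\text{on }[i-\rho,i+\rho],\qquad t\le T.$$
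At the endpoints this holds because $\rho\gg R_0+T$. Nearby rejections are compensated by $r_i$. At a more distant rejection, $h_x=m+1\le h_i+1$, which is below the barrier at $x$ by (4).

Apply Lemma 2 with $\delta_i=|h_i(0)-\bar h(0)|+2r_i(T)$. Monotonicity gives $V\ge v$, and (1) gives
$$\langle\bar r(T)\rangle\le CT^{5/3}\Lambda^2/L\ll T^{1/3}.$$
Hence $W\ge cT^{1/3}$, which completes part 1.

*Roughness exponent in the RA phase.*—Here a rejection has very little effect on the velocity. Let $\Phi$ solve $\mathcal L\Phi=v_L$, with $\Phi-\bar h$ a rotation-invariant function of the slopes. By (2), $\nabla_e\Phi$ is a stationary weight for the corner chain.

Regard up-steps as particles, down-steps as holes, and the marked valley as one second-class particle. The corner chain is then the two-species exclusion process on a ring of $L-1$ sites. Its stationary weights are known [11,12], and give
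$$\nabla_e\Phi\propto\mathrm{tr}(\mathsf A\,\mathsf X_1\cdots\mathsf X_{L-2}),$$
where $\mathsf X=\mathsf D$ for an up-step and $\mathsf E=\mathsf D^{\mathsf T}$ for a down-step. With $q=b/a$, the nonzero entries are
$$\mathsf A_{nn}=q^n,\qquad\mathsf D_{nn}=1,\qquad\mathsf D_{n,n+1}=\sqrt{1-q^{n+1}}\qquad(n\ge0).$$
The proportionality constant is positive, because $\Phi(h+2)=\Phi(h)+2$. Since $\mathsf{DE}-\mathsf{ED}=(1-q)\mathsf A$ has nonnegative entries, raising any other valley increases $\nabla_e\Phi$.

Raising the $L/2$ valleys of a flat zigzag one at a time increases $\Phi$ by 1 in total. The first increment is the smallest, so it is at most $2/L$. A path with a blocked valley lies below the zigzag that shares this valley, so its increment is also at most $2/L$. Therefore
$$V=v_L-a\Big\langle\sum_{i\text{ blocked}}\nabla_{(h,i)}\Phi\Big\rangle\ge v-\frac{2a\langle N\rangle}L. \tag{10}$$
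Since $V\le u$ and $n_0\ge\langle N\rangle$, this proves part 3.

**Lemma 6.** *If $\frac12<p<u+\frac12$, then $\langle N\rangle\le n_0\le C$.*

Now take $T=L^{3/2-\epsilon}$, $\rho=\lceil T^{2/3}\Lambda^2\rceil$ and $M=\bar h(0)+2w(0)L^{\epsilon/3}$. By Chebyshev's inequality, at most $T^{2/3}/4$ sites lie above $M$. Lemma 1 applies to the set $Z$ of the remaining sites. Lemma 2, Lemma 6 and (10) then give
$$\tfrac12T^{1/3}\le CT/L+CL^{\epsilon/3}W+C.$$
Since $T/L\ll T^{1/3}$, we obtain $W\ge cL^{1/2-2\epsilon/3}$. This proves part 2.

*Conclusion.*—A membrane that follows a growing interface lowers its roughness exponent to at most $\frac13$. A membrane ahead of it leaves the exponent at least $\frac12$, up to the line where contacts become extensive. Neither statement needs detailed balance or weak asymmetry.

We have not determined $\alpha$ within $[\frac14,\frac13]$ in RB, nor proved the matching upper bound in RA. A heuristic argument suggests that the RB value may be below the $\frac13$ proposed in [5]. In critical wetting with this sign of the nonlinearity, the contact density decays as $t^{-\vartheta}$, with $\vartheta=1.184(10)$ numerically [4]. If KPZ growth stops when that density reaches $1/L$, then $\alpha=1/(3\vartheta)\approx0.28$. Deciding between these values remains open.

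## Supplementary Material

*Proof of Lemma 4.*—Put $K=\lceil\Lambda^{1/4}\rceil$ and $\ell=K^2$. Call a site $x$ *steep* if $h_x<K$ and $h_{x+\ell}\ge\ell-3K$. Call a path *regular* if it has at most $C\Lambda/K$ steep sites and, for each $1\le k\le\Lambda^4$, at most $Ck^2\Lambda$ sites below height $k$.

**Step 1: a uniform path in $\mathcal S$ is regular w.o.p.** Let $\lambda_1$ and $\psi$ be the top eigenvalue and sine eigenvector of the strip's transfer matrix. Consider the Markov chain with transition probabilities $\psi(y\pm1)/[\lambda_1\psi(y)]$. The sine expansion, together with $|\sin nx|\le n|\sin x|$, bounds its $n$-step kernel by
$$p_n(y,y')\le C(y'+1)^2\big(H^{-3}+n^{-3/2}\big).$$
Since $L\gg H^2$, the same expansion shows that the uniform measure on any half of the ring has bounded density with respect to the stationary chain.

From any starting point, the expected number of visits below $k$ is at most $C(k^2+k^3\kappa)\le Ck^2$. The Markov property gives an exponential tail on this scale. Hence there are at most $Ck^2\Lambda$ visits w.o.p.

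A visit below $K$ is steep only if fewer than $2K$ of the next $\ell$ steps go down. This has probability at most $(\ell+1)^{2K+1}\lambda_1^{-\ell}$. The expected number of steep sites is therefore at most $e^{-c\ell}$, from any starting point. By the Markov property, w.o.p. at most $C\Lambda/\ell$ steep sites are mutually $\ell$ apart.

After a steep site $x$, the path is at height at least $K$ throughout $[x+4K,x+\ell]$. So there are at most $CK\Lambda/\ell=C\Lambda/K$ steep sites in all. Irregular paths thus contribute negligibly to the sum in the lemma.

**Step 2: removing the other zeros.** Fix $i$ and partition the regular paths with $h_i=0$ into classes. A class fixes the positions and values of all heights $\ge K$, and the heights at all steep sites. Steepness and regularity are constant on a class.

Call the remaining sites, other than $i$, *free*. There are at most $CK^2\Lambda$ of them. Let $\mu$ be uniform on one class.

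For a free site $x$, raising a zero is an injection, so $\mu(h_x=0)\le\frac12$. Let $d$ be the largest even number not exceeding $K^2$ or the distance from $x$ to $i$ and to the steep sites. By monotonicity in the boundary values, $\mu(h_x=0)$ is at most its value for a path in $[0,K-1]$ pinned to zero at $x\pm d$.

For even $2\le n\le2K^2$, the sine expansion shows that there are $\asymp2^nn^{-3/2}$ such pinned paths of length $n$. Hence $\mu(h_x=0)\le C(1+d)^{-3/2}$, and the expected number of free zeros is at most $C\Lambda/K$. By FKG,
$$\mu(\text{no free zero})\ge e^{-C\Lambda/K}=L^{-o(1)}.$$

Let $\mu'$ be $\mu$ conditioned on this increasing event. FKG gives
$$\mu(\nabla_{(h,i)}f)\le\mu'(\nabla_{(h,i)}f)+\mu'(f)-\mu(f).$$
The last difference is at most $L^{o(1)}\mu(|f-\mu f|)$. Applying the spectral gap to the level sets of $f$ bounds it by $L^{o(1)}\sum_e\mu(h)\nabla_ef$, where the sum runs over flips within the class.

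Now sum over classes and over $i$. A regular path has at most $C\Lambda$ zeros, so each corner is counted at most that often. The left side of the lemma is thus at most $L^{o(1)}\sum\nabla_ef$, summed over corners of regular paths of two types:

- (I) the mark is a zero, and there are at most $C\Lambda/K$ other zeros;
- (II) the mark is below height $K$ and is not steep.

**Step 3: reaching a unique minimum.** By (2), it suffices to show that from either type the corner chain is in $\mathcal U(\mathcal S)$ at time $s_0$ with probability $L^{-o(1)}$.

For type I, raise the other zeros. For type II, there are at least $K$ down-steps within distance $\ell$ to the right of the mark. Lower the first peak on the right, then its left neighbour, and so on until the mark moves. This uses one down-step and at most $\ell$ moves, and lowers the mark by one. After at most $K$ such rounds the mark is the only site at height $-1$.

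Each prescription has $n=O(\Lambda^{3/4})$ moves, all among the at most $C\Lambda^3$ sites initially below $\Lambda$. The clocks at these sites ring exactly as prescribed during $[0,s_0]$ with probability at least
$$e^{-C}(bs_0)^n/n!=L^{-o(1)}.$$
Independently, w.o.p. no other site rings more than $\Lambda/4$ times. The final corner then lies in $\mathcal U(\mathcal S)$. ∎

*Proof of Lemma 5.*—Counting measure is invariant for the free interface, and time reversal exchanges $a$ and $b$. Let $\tilde h$ be the reversed process started from $h^i$. Let $Y$ be an independent walk from zero that steps up at rate $1-u$ and down at rate $u$.

The passive membrane is such a walk reflected below $\min h$. Writing $t'=t-s_0$, the reflection formula gives
$$\hat\nu_{t'}(h^i,\min h^i)=\frac1\tau\int_\tau^{2\tau}\mathbb E\Big[\nu_{t'-s}(\tilde h(s))\,\mathbf 1\big\{Y(r)\ge\min h^i-\min\tilde h(r)\ \ \forall r\le s\big\}\Big]ds.$$

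W.o.p. $\tilde h(s)$ lies strictly inside every strip whose index is between $j+\Lambda^3$ and $j+\Lambda^3+1/\kappa$. In that case $\nu_{t'-s}(\tilde h(s))\ge ce^{-\kappa j}/|\mathcal S_j|$.

Choose $v<v'<1-2u$. With probability bounded away from zero, both of the following also hold:

- The minimum does not fall before time $s_0$. It is enough that the $C\Lambda^3$ sites below $\Lambda$ do not ring, and that no site rings more than $\Lambda/4$ times.
- $\min\tilde h(r)\ge\min h^i-v'r-C\sqrt\Lambda$ for all $r\le2\tau$. Only the $C\Lambda^7$ sites below $\Lambda^3$ matter. Each violates the bound with probability at most $e^{-c\Lambda^{1/3}}$, by the short-time bound at integer $r\ge\sqrt\Lambda$ and Poisson bounds otherwise.

With probability $e^{-O(\sqrt\Lambda\ln\Lambda)}$, the walk $Y$ makes $\lceil2C\sqrt\Lambda\rceil$ upward steps and no downward step before $s_0$. Its drift exceeds $v'$, so it then stays above $v'r+C\sqrt\Lambda$ with probability bounded away from zero. The product of these probabilities is $L^{-o(1)}$. ∎

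*Proof of Lemma 6.*—We bound $n_k$ in terms of $\langle N\rangle$, and then $\langle N\rangle$ by a small multiple of the $n_k$.

**Step 1: a static bound.** Extend $\varphi=\sqrt\pi$ by zero to paths with a negative separation. By (1), the squared differences of $\varphi$ over allowed flips sum to at most $C(\langle N\rangle+1)$. Forbidden flips add $\langle N\rangle$.

Fix a site $i$ and a large $k$ with $2k^3<L$. Fix the path outside $(i-k^3,i+k^3)$, with nonnegative values. Let $\mu$ be uniform on the resulting set $\mathcal C$ of unconstrained bridges, and put $\mathcal V=\sum_{\mathcal C}(\varphi-\mu\varphi)^2$. Then
$$\pi(\mathcal C,\,y_i\le k)\le2\mathcal V+2|\mathcal C|(\mu\varphi)^2\mu(0\le y_i\le k),$$
$$|\mathcal C|(\mu\varphi)^2\mu(y_i<0)\le\mathcal V.$$

If the two end values have mean at most $k^2$, consecutive probabilities of the hypergeometric variable $y_i$ on $[-2,k]$ have ratio $1+O(1/k)$. Hence $\mu(0\le y_i\le k)\le Ck\,\mu(y_i<0)$, and $\pi(\mathcal C,y_i\le k)\le Ck\mathcal V$.

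If the mean exceeds $k^2$, Hoeffding's inequality gives $\mu(y_i\le k)\le e^{-ck}$. Also $|\mathcal C|(\mu\varphi)^2\le\pi(\mathcal C)$. Moreover, if $y_i\le k$ is possible at all, then $y_i\le3k^3$ throughout $\mathcal C$.

Summing over $\mathcal C$ and $i$, and bounding $\mathcal V$ by the spectral gap, gives
$$n_k\le k^C(\langle N\rangle+1)+2e^{-ck}n_{3k^3}.$$
For $2k^3\ge L$ we have trivially $n_k\le2k^3$. Downward induction gives, for all $k$ above a constant,
$$n_k\le2k^C(\langle N\rangle+1). \tag{11}$$

**Step 2: a dynamic bound.** Choose $v<v'<u$. Then choose large integers $t$, $\ell$ and $M_0$, in that order and independently of $L$. Start from any state, and measure heights from the initial membrane.

Call a site *$j$-ready* if upward flips within distance $\ell$ can bring it to height at least $j$, ignoring the membrane. Let $j_*$ be the largest integer in $(-3t,v't]$ with at least $M_0$ ready sites. If there is none, put $j_*=-3t$.

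We claim that $m\ge j_*$ throughout $[t,t+1]$, except with probability $e^{-ct}$. For $j_*=-3t$ this is a Poisson bound. Otherwise, condition on the membrane's clocks and consider the following event at a $j_*$-ready site:

- no downward clock within distance $\ell+1$ rings before time $t+1$;
- before the first ring of the membrane, and between any two of its rings, the upward clocks sweep the window $(2\ell+1)^2$ times.

On this event the window touches the membrane at every membrane ring for which $m\le j_*$. The membrane therefore never steps down from such a level.

These events have positive conditional probability and are independent for distant sites. For large $M_0$, at least one occurs except with probability $e^{-t}$. The membrane also steps up at least $v't$ times before time $t$, except with probability $e^{-ct}$. This proves the claim.

When the claim holds, a rejection at $i$ during $[t,t+1]$ requires the free interface, run with the same clocks, to reach $j_*+1$ at $i$. There are two cases.

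- If $j_*=\lfloor v't\rfloor$, this has probability at most $e^{-\sqrt t}$ by the short-time bound.
- Otherwise fewer than $M_0$ sites are $(j_*+1)$-ready. Any other site needs a chain of rings arriving from distance $\ell$, which has probability at most $e^{-t}$ for large $\ell$.

In addition, a site with initial separation $k>10t$ suffers a rejection with probability at most $e^{-ck}$, by counting rings. The Cauchy–Schwarz inequality turns these probabilities into bounds on the expected number of rejections. In the stationary state,
$$a\langle N\rangle\le M_0+Ce^{-\sqrt t/2}\,n_{10t}+C\sum_{k>10t}e^{-ck}n_k.$$
By (11), for large $t$ the right side is at most $M_0+\frac a2(\langle N\rangle+1)$. Hence $\langle N\rangle\le C$, and (11) gives $n_0\le C$. ∎
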